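\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\la{\lambda}\def\ph{\phi}\def\Ph{\Phi}\def\om{\omega}
\def\R{\mathbb R}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cT{\mathcal T}\def\fX{\mathfrak X}
\def\Id{\operatorname{Id}}
\renewcommand{\o}{\circ}

\title{On ODE closed Banach spaces and their Trouv\'e groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\hookrightarrow C^1_0(\R^d,\R^d)$ be a Banach space whose unit ball is closed in $C^1_0$, or in which the test functions are dense. We prove that the Trouv\'e group of $E$ is the identity component of the set of diffeomorphisms in $\Id+E$ if and only if this component is a group. If the test functions are dense, the group operations and the flow map are then continuous with no loss of regularity. This contains the descriptions of the Trouv\'e group by Nenning and Rainer for H\"older spaces and by Bruveris and Vialard for Sobolev spaces. Examples show that the criterion fails for arbitrary $E$, and that the group property cannot be replaced by ODE closedness, even for Hilbert spaces.

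We also answer the questions that Nenning and Rainer left open for H\"older spaces. The flow map from $C^{n,\be}_0$ to $C^{n,\al}_0$ has the exact H\"older exponent $\be-\al$ for all $n\ge1$, it is discontinuous for $\al=\be$, and $\cD^{n,\be+}(\R^d)$ is a topological group. Finally, the flows of Bochner integrable $C^{n,\be}_0$-vector fields are nowhere dense in the Trouv\'e group.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Banach space $E$ of vector fields on $\R^d$ with a continuous inclusion into $C^1_0(\R^d,\R^d)$, and put $I=[0,1]$. We write $\fX_E$ for the set of \emph{pointwise time-dependent $E$-vector fields}. These are the mappings $u:I\to E$ for which all functions $t\mapsto u(t,x)$ are measurable and $t\mapsto\|u(t)\|_E$ is integrable. Each of them has a flow $\Ph_u=\Id+\ph_u$, determined by
\[
\Ph_u(t,x)=x+\int_0^t u(s,\Ph_u(s,x))\,ds.
\]
The \emph{Trouv\'e group} is $\cG_E:=\{\Ph_u(1):u\in\fX_E\}$, and $E$ is \emph{ODE closed} if $\cG_E\subseteq\Id+E$. The natural candidate for $\cG_E$ is the component $(\cD_E)_0$ of the identity in
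\[
\cD_E:=\{\Ph\in\Id+E:\det d\Ph(x)>0\text{ for all }x\in\R^d\}.
\]
The identity
\begin{equation}\label{eq:main}
\cG_E=(\cD_E)_0
\end{equation}
was proved by Nenning and Rainer \cite{NR} for the H\"older spaces $C^{n,\be}_0$, $n\ge1$, $\be\in(0,1]$, and by Bruveris and Vialard \cite{BV} for the Sobolev spaces $H^s$, $s>d/2+1$. Each proof rests on estimates specific to its scale.

Our first aim is to decide when \eqref{eq:main} holds. We assume only that $E$ has one of the following properties.
\begin{itemize}
\item[(F)] The closed unit ball of $E$ is closed in $C^1_0$ (a Fatou property).
\item[(D)] $C^\infty_c(\R^d,\R^d)$ is a dense subspace of $E$.
\end{itemize}
H\"older spaces satisfy (F). By weak compactness of the unit ball, so does every reflexive space, and in particular every Hilbert space. We show in Theorem \ref{thm:main} that
\[
\cG_E=(\cD_E)_0\quad\Longleftrightarrow\quad(\cD_E)_0\text{ is a group under composition.}
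\]
The condition on the right asks for no estimate and no continuity of the group operations. We also show that $\cG_E$ is an open subset of $\Id+E$ precisely when
\[
\|f\o(\Id+g)\|_E\le C\|f\|_E\quad\text{for all $f\in E$ and all small $g\in E$.}
\]
In case (D) this inequality alone forces $\cG_E$ to be a topological group and the flow map $L^1(I,E)\to C(I,\cG_E)$ to be continuous. The criterion applies, for instance, to $C^{n,\om}_0$ for every concave modulus $\om$, to little H\"older spaces, and to $W^{k,p}\cap C^1_0$ for all $k$ and $1\le p<\infty$, including the borderline space $W^{d+1,1}$.

One might hope that ODE closedness, the group property, and \eqref{eq:main} are equivalent for every Banach space. This fails in two ways (Proposition \ref{prop:counter}). There is an ODE closed Hilbert space whose Trouv\'e group has codimension one in $\cD_E$. And without (F) or (D), the set $\cD_E$ can be a group although $E$ is not ODE closed.

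The second part returns to H\"older spaces. By \cite[Theorem 5.6]{NR}, the flow map
\[
L^1(I,C^{n,\be}_0)\to C(I,\cD^{n,\al}),\qquad \cD^{n,\al}:=\cD_{C^{n,\al}_0},
\]
is of class $C^{0,\be-\al}$ if $n\ge2$ and $\al<\be$. The cases $n=1$ and $\al=\be$ were left open there. So were two questions on $\cD^{n,\be+}=\bigcup_{\al>\be}\cD^{n,\al}$ with its locally convex inductive topology \cite[Remarks 3.12 and 5.8]{NR}. We prove the following for all $n\ge1$ (Theorems \ref{thm:holder} and \ref{thm:plus}).
\begin{itemize}
\item The flow map is $C^{0,\be-\al}$ for $\al<\be$, and this exponent is optimal.
\item It is discontinuous for $\al=\be$.
\item $\cD^{n,\be+}$ is a topological group. Its flow map is continuous, and it is $C^{0,\om}$ for every slowly vanishing modulus $\om$.
\end{itemize}

In the third part we ask whether \eqref{eq:main} survives for $E=C^{n,\be}_0$ if only Bochner integrable vector fields are admitted, as it does for the separable spaces above. The answer is negative for all $d$, $n$, and $\be$: the flows of such fields lie in a proper closed affine subspace of $\Id+C^{n,\be}_0$ (Theorem \ref{thm:bochner}).

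Work after \cite{NR} has treated further classes one at a time. Nenning \cite{N} proved that the Besov spaces $B^s_{\infty,p}$, $s>1$, are ODE closed, and obtained continuity of the flow map with a loss for $n\ge2$. Classes of smooth functions are studied in \cite{NR2}. For diffeomorphisms of class $C^n$ see Pierron and Trouv\'e \cite{PT} and Pinaud \cite{P}; the latter proves continuity of the flow map in the compactly supported case. Alazard, Burq, Ifrim, Tataru, and Zuily \cite{ABITZ} deduce continuity of flow maps on Sobolev and Besov scales from a tame estimate in a stronger norm and a Lipschitz estimate in a weaker one. Here no scale is given, and the main step is to extract a tame estimate from the group structure.

Section \ref{sec:prelim} collects notation. The general criterion is proved in Section \ref{sec:criterion}. Section \ref{sec:holder} deals with the flow map on H\"older spaces, and Section \ref{sec:bochner} with Bochner integrable vector fields. The two counterexamples are constructed in Appendix \ref{app}.

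\section{Notation and basic facts}\label{sec:prelim}

\subsection{Function spaces}
Unless stated otherwise, function spaces consist of mappings $\R^d\to\R^d$. We put $\cT:=C_c^\infty(\R^d,\R^d)$. The space $C^n_0$ consists of the $C^n$-mappings whose derivatives of order $\le n$ vanish at infinity, and $\|f\|_n$ is the supremum of the norms of these derivatives.

Let $\om$ be a concave modulus of continuity with $\om(1)=1$. Then $C^{n,\om}_0$ is the space of $f\in C^n_0$ with
\[
\|f\|_{n,\om}:=\max\Big\{\|f\|_n,\ \sup_{x\ne y}\frac{|d^nf(x)-d^nf(y)|}{\om(|x-y|)}\Big\}<\infty .
\]
If $t=o(\om(t))$ as $t\to0$, then $c^{n,\om}_0$ is the closed subspace on which the last quotient tends to $0$ uniformly as $|x-y|\to0$. For $\om(t)=t^\be$ we write $\be$ in place of $\om$, and we set $\|f\|_{n,0}:=\|f\|_n$.

The norm of $E$ is denoted by $\|\cdot\|$ and is scaled so that $\|f\|_1\le\|f\|$. For $u\in\fX_E$ let $\|u\|_{L^1}:=\int_0^1\|u(t)\|\,dt$. The symbol $L^1(I,E)$ always means the Bochner space.

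Suppose that $E$ is separable. By the Lusin--Souslin theorem \cite[15.1]{K}, its Borel sets are Borel in $C^1_0$, and its Borel $\sigma$-algebra is generated by the point evaluations. Hence $\fX_E=L^1(I,E)$ in this case. In particular, $\fX_E\subseteq L^1(I,C^1_0)$ for every $E$.

\subsection{Flows}
We use the classical $C^1$-theory; see \cite[Chapter 8]{Y} and \cite[Sections 3 and 4]{NR}. The set $\cD_{C^1_0}$ is a topological group of bi-Lipschitz diffeomorphisms, it is open in $\Id+C^1_0$, and it acts continuously on $C^1_0$ by composition. For $u,v\in L^1(I,C^1_0)$ we have $\ph_u\in C(I,C^1_0)$, and Gronwall's inequality gives
\begin{equation}\label{eq:C0}
\|\ph_u(t)-\ph_v(t)\|_0\le \exp\Big(\int_0^1\|u(s)\|_1\,ds\Big)\int_0^1\|u(s)-v(s)\|_0\,ds.
\end{equation}
Products in $\cG_E$ correspond to concatenation of vector fields, which adds the $L^1$-norms. The inverse of $\Ph_u(1)$ is the time-one flow of $-u(1-t)$.

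We shall also need Fa\`a di Bruno's formula
\begin{equation}\label{eq:faa}
d^j(f\o\Ph)=\operatorname{sym}\sum_{l=1}^j\ \sum_{\substack{\ga_1+\dots+\ga_l=j\\ \ga_i\ge1}}\frac{j!}{l!\,\ga!}\,(d^lf\o\Ph)(d^{\ga_1}\Ph,\dots,d^{\ga_l}\Ph).
\end{equation}

\section{The Trouv\'e group of a Banach space}\label{sec:criterion}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $E\hookrightarrow C^1_0$ be a Banach space satisfying {\rm(F)} or {\rm(D)}. The following are equivalent.
\begin{enumerate}
\item $\cG_E$ is an open subset of $\Id+E$.
\item Some open subset $H$ of $\cD_E$ is a group under composition.
\item There are $r,C>0$ such that, for all $f,g\in E$ with $\|g\|\le r$, we have $f\o(\Id+g)\in E$ and
\begin{equation}\label{eq:B}
\|f\o(\Id+g)\|\le C\|f\|.
\end{equation}
\end{enumerate}
If these conditions hold, then $E$ is ODE closed, and there is a constant $M$ with
\begin{equation}\label{eq:AC}
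\|\ph_u(t)-\ph_u(s)\|\le Me^{M\|u\|_{L^1}}\int_s^t\|u(\tau)\|\,d\tau,\qquad u\in\fX_E,\ s\le t.
\end{equation}
Moreover, $\cG_E$ is the identity component of every group $H$ as in {\rm(2)}. In case {\rm(D)}, every such $H$ is a topological group, and the flow map $L^1(I,E)\to C(I,\cG_E)$ is continuous.

In particular, $\cG_E=(\cD_E)_0$ if and only if $(\cD_E)_0$ is a group.
\end{theorem}

The implication (1) $\Rightarrow$ (2) is trivial. The rest will be deduced from Lemma \ref{lem:baire} and Proposition \ref{prop:local}. The lemma adapts the category argument of Pettis \cite[9.9]{K} to a group in which only right translations are known to be continuous.

\begin{lemma}\label{lem:baire}
Let $H$ be as in {\rm(2)}. Then right translations by elements of $H$ are homeomorphisms of $\Id+E$, and {\rm(3)} holds.
\end{lemma}

\begin{proof}
Let $\Ph\in H$. For small $f\in E$ we have $f\o\Ph=(\Id+f)\o\Ph-\Ph\in E$. Thus $R_\Ph f:=f\o\Ph$ defines a linear operator on $E$. It is bounded by the closed graph theorem, and its inverse is $R_{\Ph^{-1}}$. This proves the first assertion.

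Let $B$ be the closed unit ball of $E$, and let
\[
A_k:=\{\Ph\in H:f\o\Ph\in kB\text{ and }f\o\Ph^{-1}\in kB\text{ for all }f\in B\}.
\]
These sets cover $H$, and they satisfy $A_k^{-1}=A_k$ and $A_k\o A_l\subseteq A_{kl}$. The mappings $\Ph\mapsto f\o\Ph^{\pm1}$ are continuous into $C^1_0$. So $A_k$ is closed in case (F). In case (D) it is Borel, since $B$ is Borel in $C^1_0$ and countably many $f$ suffice.

By Baire's theorem some $A_k$ is comeager in a nonempty open set $U\subseteq H$. After a right translation and an increase of $k$, we may assume $\Id\in U$. For $\Ph\in U$ the open set $U\cap(U\o\Ph)$ contains $\Ph$, and both $A_k$ and $A_k\o\Ph$ are comeager in it. Hence they meet, and $\Ph\in A_k^{-1}\o A_k\subseteq A_{k^2}$.
\end{proof}

Until the end of Section \ref{ssec:end} we assume (3), with $r\le1/2$ and $C\ge1$, and we put $\ep:=r/(4C)$.

\begin{proposition}\label{prop:local}
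The following statements hold.
\begin{enumerate}
\item[(a)] If $u\in\fX_E$ and $\|u\|_{L^1}<\ep$, then $\ph_u(t)\in E$ and $\|\ph_u(t)\|\le C\|u\|_{L^1}$ for all $t$.
\item[(b)] If $\|g\|<\ep$, then $\Id+g=\Ph_u(1)$ for some $u\in\fX_E$ with $\|u\|_{L^1}\le2C\|g\|$.
\item[(c)] In case {\rm(D)}, the mapping $u\mapsto\ph_u$ is continuous from $\{\|u\|_{L^1}<\ep\}$ to $C(I,E)$.
\end{enumerate}
\end{proposition}

\subsection{Spaces with the Fatou property}

\begin{proof}[Proof of Proposition \ref{prop:local} in case {\rm(F)}]
Extend $\|\cdot\|$ by $+\infty$ to the separable space $C^1_0$. It is lower semicontinuous there, so it is the supremum of countably many continuous linear functionals. Consequently, for $v\in L^1(I,C^1_0)$ the function $\|v(t)\|$ is measurable, and $\|\int v\|\le\int\|v\|$.

(a) Consider the Picard iterates $\ph_0=0$, $\ph_{k+1}(t)=\int_0^tu(s)\o(\Id+\ph_k(s))\,ds$. They converge uniformly to $\ph_u$. By \eqref{eq:B} and induction, $\|\ph_k(t)\|\le C\|u\|_{L^1}\le r$. The function $y(t):=\limsup_k\|d\ph_k(t)-d\ph_u(t)\|_0$ is bounded. Since each $du(s)$ is uniformly continuous, the chain rule and Fatou's lemma give $y(t)\le\int_0^t\|u(s)\|_1\,y(s)\,ds$. So $y=0$. Thus $\ph_k(t)\to\ph_u(t)$ in $C^1_0$, and (F) yields (a).

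(b) Fix $t\in I$, and let $\tau_0=0$, $\tau_{k+1}=-tg\o(\Id+\tau_k)$. Then $\|\tau_k\|\le C\|g\|\le r$. By contraction, $\tau_k$ converges uniformly to $\tau:=(\Id+tg)^{-1}-\Id$. The number $y:=\limsup_k\|d\tau_k-d\tau\|_0$ satisfies $y\le\|g\|_1y$, so it vanishes. By (F), $\tau\in E$ and $\|\tau\|\le r$. As in \cite[Theorem 4.7]{NR}, we take $u(t):=g\o(\Id+tg)^{-1}$. Its flow is $\Id+tg$, and $\|u(t)\|\le C\|g\|$.
\end{proof}

\subsection{Spaces in which the test functions are dense}

Assume (D). Bounds no longer pass to limits in $C^1_0$, so we have to prove convergence in the norm of $E$. We first show that \eqref{eq:B} implies product estimates.

For a real test function $p$ put $\|p\|_*:=\max_i\|pe_i\|$, where $e_1,\dots,e_d$ is the standard basis. For complex $p$ we add the norms of the real and imaginary parts. In the next lemma, the constants implied by $\lesssim$ depend only on $E$ and $K$.

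\begin{lemma}\label{lem:product}
Let $K$ be a closed ball. There is an integer $N$ such that, for all $g\in\cT$ and all real test functions $p,q$ supported in $K$:
\begin{enumerate}
\item[(i)] $\|pq\|_*\lesssim\|p\|_*\|q\|_*$, and the components of $g$ satisfy $\|g_i\|_*\lesssim\|g\|$ if $g$ is supported in $K$;
\item[(ii)] $\|pg\|\lesssim\|p\|_*\|g\|$, whatever the support of $g$;
\item[(iii)] $\|p^N\|_*\lesssim\|p\|_0\,\|p\|_*^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a test function $\zeta$ equal to $1$ on the $1$-neighborhood of $K$. Let $P$ be a smooth function, and let $g\in\cT$ be supported in $K$ with $\|g\|\le r$. The difference $P\o(\Id+g)-P$ does not change if $P$ is replaced by $\zeta P$. Hence \eqref{eq:B} gives
\begin{equation}\label{eq:P}
\|P\o(\Id+g)-P\|_*\le(C+1)\|\zeta P\|_*.
\end{equation}

(i) The choice $P=x_i$ bounds $g_i$. Next take $P=x_1^2$ and $g=\pm pe_1$ with $\|p\|_*\le r$. The two differences add up to $2p^2$, so $\|p^2\|_*\lesssim1$. Homogeneity and polarization give (i).

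(ii) We may assume $\|g\|=r$. The field $(\zeta\Id)\o(\Id+g)-\zeta\Id$ equals $g$ on $K$, has norm $\lesssim1$, and is supported in a fixed larger ball. Apply (i) on that ball.

(iii) We use the classical functional calculus by Fourier inversion. We may assume $\|p\|_*=r$, so that $0<\de:=\|p\|_0\le1$. By the closed graph theorem there is $m$ with $\|\zeta P\|_*\lesssim\|\zeta P\|_m$ for all $P$. Apply \eqref{eq:P} to $P=e^{i\la x_1}$ and $g=pe_1$, and multiply by $\zeta e^{-i\la x_1}$. By (i) on a larger ball,
\[
\|e^{i\la p}-1\|_*\lesssim(1+|\la|)^{2m},\qquad\la\in\R.
\]
Let $N:=2m+1$. Choose a Schwartz function $\eta$ with $\int\eta(\la)e^{i\la s}\,d\la=s^N$ for $|s|\le1$. Then $\int\eta=0$, and so
\[
p^N=\de^N\int\eta(\la)\,(e^{i\la p/\de}-1)\,d\la.
\]
The integral converges in the space of smooth functions supported in $K$. Therefore $\|p^N\|_*\lesssim\de^{N-2m}=\de$.
\end{proof}

The next lemma replaces the Lipschitz estimate for left translations, which is false in general. The point is that the leading term involves only $\|f\|$, and no higher norm of $f$.

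\begin{lemma}\label{lem:tame}
For each real test function $\chi$ there is a constant $L$ with the following property. For each $f\in\cT$ there is $M_f$ such that, for all $g,h\in\cT$ of norm at most $r/2$,
\[
\big\|\chi\cdot\big(f\o(\Id+g)-f\o(\Id+h)\big)\big\|\le L\|f\|\,\|\chi\cdot(g-h)\|+M_f\|g-h\|_0.
\]
\end{lemma}

\begin{proof}
Let $K$ be a closed ball containing the support of $\chi$. Take $N$ from Lemma \ref{lem:product} and put $m:=dN$. Let $z\in\cT$ be supported in $K$ with $\|z\|=r/2$. Then
\[
c(t):=f\o(\Id+g+tz),\qquad t\in I,
\]
is a smooth curve of test functions with support in a fixed ball, hence a smooth curve in $E$. By \eqref{eq:B}, $\|c(t)\|\le C\|f\|$. Moreover,
\[
c^{(m)}(t)=\sum_{|\ga|=m}\frac{m!}{\ga!}\,z^\ga\,(\partial^\ga f)\o(\Id+g+tz).
\]
Every monomial $z^\ga$ contains some $z_i^N$ as a factor. So Lemma \ref{lem:product} and \eqref{eq:B} give $\|c^{(m)}(t)\|\le M'\|z\|_0$, where $M'$ depends on $f$ and $K$ but not on $g$ or $z$.

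It follows that the Taylor polynomial of $c$ at $0$ of degree $m-1$ is bounded on $I$ by $C\|f\|+M'\|z\|_0$. Its linear coefficient $c'(0)$ is a fixed linear combination of its values at $m$ distinct points of $I$. Since $m$ depends only on $K$, we obtain
\[
\|(df\o(\Id+g))\,z\|\le L\|f\|\,\|z\|+M''\|z\|_0,
\]
with $L$ independent of $f$. By homogeneity this holds for all $z\in\cT$ supported in $K$. Take $z=\chi\cdot(g-h)$, apply the inequality at each point of the segment from $h$ to $g$, and integrate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} in case {\rm(D)}]
The space $\mathcal S$ of step functions $I\to\cT$ is dense in $\fX_E=L^1(I,E)$. For $u\in\mathcal S$, the flow $\ph_u$ is a piecewise smooth curve of test functions with support in a fixed ball. Suppose $\|u\|_{L^1}<\ep$. As long as $\|\ph_u\|\le r$, the flow equation and \eqref{eq:B} give $\|\ph_u(t)\|\le C\|u\|_{L^1}<r/2$. By continuity this bound holds on all of $I$.

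Now let $u\in L^1(I,E)$ with $\|u\|_{L^1}<\ep$, and let $u_k\in\mathcal S$ be any sequence converging to $u$. Write $\ph_k:=\ph_{u_k}$. By \eqref{eq:C0}, $\ph_k\to\ph_u$ uniformly. Both (a) and (c) follow once we know that $\ph_k$ is a Cauchy sequence in $C(I,E)$.

\begin{claim}\label{cl:local}
For each real test function $\chi$, the sequence $\chi\ph_k$ is Cauchy in $C(I,E)$.
\end{claim}

Let $0<\eta<\ep$ and choose $v\in\mathcal S$ with $\|u-v\|_{L^1}<\eta$. Put $y_{kl}(t):=\|\chi\cdot(\ph_k(t)-\ph_l(t))\|$. Insert $u_k=(u_k-v)+v$ in the flow equation, and likewise for $u_l$. For large $k$ and $l$, Lemmas \ref{lem:product}(ii) and \ref{lem:tame} give
\[
y_{kl}(t)\le C_\chi\eta+L\int_0^t\|v(s)\|\,y_{kl}(s)\,ds+M_v\sup_s\|\ph_k(s)-\ph_l(s)\|_0.
\]
The last term tends to $0$. By Gronwall's inequality, $\limsup_{k,l}\sup_ty_{kl}(t)\le C_\chi\eta e^{2L\ep}$. Neither $C_\chi$ nor $L$ depends on $v$, so the claim follows as $\eta\to0$.

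To remove the cutoff, keep $\eta$ and $v$, and put $\psi_k:=\ph_{u_k-v}$. For large $k$ we have $\|\psi_k(t)\|\le C\eta$, and the flows of $u_k$ and $u_k-v$ move points by less than $1$. So these flows agree at points of distance more than $1$ from the spatial support of $v$. Thus $\ph_k-\psi_k=\chi\ph_k-\chi\psi_k$ for a suitable $\chi$ independent of $k$. This is a Cauchy sequence, by Claim \ref{cl:local} for $u$ and for $u-v$. Hence $\limsup_{k,l}\sup_t\|\ph_k(t)-\ph_l(t)\|\le2C\eta$. As $\eta$ is arbitrary, (a) and (c) are proved.

(b) First let $h\in\cT$ with $\|h\|\le2\ep$. The curve $\tau(t):=(\Id+th)^{-1}-\Id$ is continuous in $E$, starts at $0$, and satisfies $\tau(t)=-th\o(\Id+\tau(t))$. The same continuity argument gives $\|\tau(1)\|\le C\|h\|\le r/2$.

Given $g\in E$ with $\|g\|<\ep$, write $g=\sum_kg_k$ with $g_k\in\cT$ and $\sum_k\|g_k\|\le2\|g\|$. Let $\ga$ be the infinite polygon with $\ga(1-2^{-k})=\Id+g_1+\dots+g_k$ and $\ga(1)=\Id+g$. By the previous paragraph and \eqref{eq:B}, the field $u(t):=\ga'(t)\o\ga(t)^{-1}$ satisfies $\|u(t)\|\le C\|\ga'(t)\|$ almost everywhere. Its flow is $\ga$.
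\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:end}

Let $u\in\fX_E$. As in \cite{BV}, divide $I$ into $m\le1+\|u\|_{L^1}/\ep$ intervals, on each of which $\int\|u\|<\ep$. By (a), $\Ph_u(s)$ is a composite of at most $m$ mappings $\Id+g$ with $\|g\|\le r$. By \eqref{eq:B}, it lies in $\Id+E$, and $\|f\o\Ph_u(s)\|\le C^m\|f\|$ for all $f\in E$. If $s\le t$ lie in the same interval, then (a) gives $\ph_u(t)-\ph_u(s)=g\o\Ph_u(s)$ with $\|g\|\le C\int_s^t\|u\|$. This proves \eqref{eq:AC}.

So $\cG_E$ is a path-connected subset of $\cD_E$, and right translations by its elements are homeomorphisms of $\Id+E$. By (b) it contains a neighborhood of $\Id$. Hence it is open, which is (1).

Let $H$ be as in (2). By (a), $H$ contains the flows of all small fields, and hence it contains $\cG_E$. The cosets $\cG_E\o\Ph$, $\Ph\in H$, are open by Lemma \ref{lem:baire}. So $\cG_E$ is also closed in $H$, and it is the identity component.

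Assume (D). For each $f\in E$ we have
\begin{equation}\label{eq:strong}
(\Id+g)^{-1}\to\Id\quad\text{and}\quad f\o(\Id+g)\to f\qquad\text{as }g\to0\text{ in }E.
\end{equation}
Indeed, by (b), $\Id+g=\Ph_v(1)$ with $\|v\|_{L^1}\to0$. Time reversal and (a) give the first limit. For the second we may assume by linearity that $f$ is small, so that $\Id+f=\Ph_u(1)$ with $\|u\|_{L^1}<\ep$. Then (c), applied to the concatenation of $v$ and $u$, gives $(\Id+f)\o(\Id+g)\to\Id+f$.

Let $\Ph_k\to\Ph$ and $\Psi_k\to\Psi$ in $H$. Then $\Theta_k:=\Ph_k\o\Ph^{-1}\to\Id$. By \eqref{eq:B} and \eqref{eq:strong}, $\Psi_k\o\Theta_k\to\Psi$, and so $\Psi_k\o\Ph_k\to\Psi\o\Ph$. Likewise $\Ph_k^{-1}=\Ph^{-1}\o\Theta_k^{-1}\to\Ph^{-1}$. Thus $H$ is a topological group.

Finally, the subdivision of $I$ chosen for $u$ also works for all fields near $u$. So (c) and the continuity of composition imply that the flow map is continuous. \qed

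\subsection{Examples and counterexamples}

\begin{corollary}\label{cor:examples}
Let $n\ge1$, let $1\le p<\infty$, and let $\om$ be a concave modulus. Then $\cG_E=(\cD_E)_0$ for
\[
E=C^{n,\om}_0,\qquad C^n_0,\qquad c^{n,\om}_0,\qquad W^{n,p}\cap C^1_0.
\]
In the last three cases $\cD_E$ is a topological group, and the flow map $L^1(I,E)\to C(I,\cD_E)$ is continuous.
\end{corollary}

\begin{proof}
The first space satisfies (F) by the Arzel\`a--Ascoli theorem. Here we use that a uniformly continuous derivative of a function vanishing at infinity also vanishes at infinity. The other spaces satisfy (D), by mollification and cutoff. It remains to recall why $\cD_E$ is a group.

Let $f\in E$ and $\Ph=\Id+\ph\in\cD_E$. For $j\ge2$, induction on \eqref{eq:faa} shows that $d^j(\Ph^{-1})\o\Ph$ is a sum of products of factors $(d\Ph)^{-1}$ and $d^\ga\ph$ with $\ga\ge2$. In each such product, and in each term of \eqref{eq:faa}, the orders of the derivatives, each reduced by one, add up to $j-1$. Together with $\Ph^{-1}-\Id=-\ph\o\Ph^{-1}$, this settles $C^n_0$.

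The bounded functions with modulus $O(\om)$, respectively $o(\om)$, form an algebra. It contains the bounded Lipschitz functions. It is stable under Lipschitz changes of variable and under taking reciprocals of functions bounded away from $0$. This settles $C^{n,\om}_0$ and $c^{n,\om}_0$.

In the Sobolev case, the Gagliardo--Nirenberg inequality bounds $d^\ga f$ in $L^{p(j-1)/(\ga-1)}$ by a multiple of $\|df\|_0+\|d^jf\|_{L^p}$, for $2\le\ga\le j$. By H\"older's inequality, all the above products lie in $L^p$. They converge in $L^p$ when $f$ and $\ph$ are approximated in $E$ by test functions, which justifies the formulas for weak derivatives.
\end{proof}

For $E=H^s$, $s>d/2+1$, the set $\cD_E$ is a group by \cite{IKT}. So Theorem \ref{thm:main} also recovers \eqref{eq:main} and the continuity of the flow map on $\R^d$ from \cite{BV}.

The next proposition, proved in Appendix \ref{app}, marks the limits of the criterion.

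\begin{proposition}\label{prop:counter}
Let $d=1$.
\begin{enumerate}
\item There is $w\in C^1_c\setminus H^2$ such that the Hilbert space $E=H^2\oplus\R w$ satisfies $\cG_E=\cD_{H^2}$. Thus $E$ is ODE closed, but $\cG_E$ has codimension one in $\cD_E$.
\item There is a closed subspace $E$ of $C^{1,1}_0$, containing $\cT$, such that $\cD_E$ is a group and \eqref{eq:B} holds, but $E$ is not ODE closed.
\end{enumerate}
\end{proposition}

\begin{remark}
Two questions are not decided here. The first is whether (D) can be weakened to separability. The second is whether, under (F) or (D), the local estimate \eqref{eq:B} already forces all of $(\cD_E)_0$ to be a group.
\end{remark}

\section{The flow map on H\"older spaces}\label{sec:holder}

\subsection{The exact H\"older exponent}

\begin{theorem}\label{thm:holder}
Let $n\ge1$, $\be\in(0,1]$, and $E=C^{n,\be}_0$.
\begin{enumerate}
\item Let $0\le\al<\be$ and $R>0$. There is $C$ such that all $u,v\in\fX_E$ with $\|u\|_{L^1},\|v\|_{L^1}\le R$ satisfy
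\[
\sup_{t\in I}\|\ph_u(t)-\ph_v(t)\|_{n,\al}\le C\|u-v\|_{L^1}^{\be-\al}.
\]
\item There are $u,v\in L^1(I,E)$ and $c>0$ such that, for $0\le\al\le\be$ and all small $h>0$,
\[
\|\ph_{u+hv}(1)-\ph_u(1)\|_{n,\al}\ge c\,h^{\be-\al}.
\]
\end{enumerate}
So the exponent in {\rm(1)} is optimal, and the flow map is discontinuous for $\al=\be$.
\end{theorem}

\begin{proof}
(1) Put $\de:=\|u-v\|_{L^1}\le2R$. By \eqref{eq:AC}, $\ph_u$ and $\ph_v$ are bounded in $E$. By \eqref{eq:C0}, $\|\ph_u(t)-\ph_v(t)\|_0\le C\de$. For $f\in E$ and $0\le l\le n$, the function
\[
F:=d^lf\o\Ph_u(t)-d^lf\o\Ph_v(t)
\]
therefore satisfies $\|F\|_0\le C\|f\|\de^\be$ and $\|F\|_{0,\be}\le C\|f\|$. Distinguishing the cases $|x-y|\ge\de$ and $|x-y|<\de$, we get $\|F\|_{0,\al}\le C\|f\|\de^{\be-\al}$.

Let $y(t):=\|\ph_u(t)-\ph_v(t)\|_{n,\al}$. The bounded $C^{0,\al}$-functions form a Banach algebra, so \eqref{eq:faa} yields
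\[
\|f\o\Ph_u(t)-f\o\Ph_v(t)\|_{n,\al}\le C\|f\|\big(\de^{\be-\al}+y(t)\big).
\]
Subtracting the two flow equations, we find
\[
y(t)\le C\de+C\int_0^t\|u(s)\|\big(\de^{\be-\al}+y(s)\big)\,ds.
\]
Gronwall's inequality gives (1).

(2) We adapt the discontinuous left translation of \cite{LO} and \cite[Lemma 3.5]{NR}. Let $\sigma:=n+\be$, and let $\chi$ be a test function equal to $1$ near $0$. Put
\[
v(t,x):=2\cdot1_{[0,1/2]}(t)\,\chi(x)\,e_1,\qquad u(t,x):=2\cdot1_{(1/2,1]}(t)\,\chi(x)\max\{x_1,0\}^\sigma e_1.
\]
For small $x$ and $h$ we have $\Ph_{u+hv}(1,x)=\Ph_u(1,x+he_1)$. Near $0$, the first component of $\ph_u(1,x)$ vanishes for $x_1\le0$. For $x_1>0$ it equals
\[
x_1\big(1-(\sigma-1)x_1^{\sigma-1}\big)^{-1/(\sigma-1)}-x_1=x_1^\sigma+\cdots,
\]
a convergent series in the powers $x_1^{1+k(\sigma-1)}$, $k\ge1$. So its $n$th derivative $F(x_1)$ vanishes for $x_1\le0$ and satisfies $F(h)\ge ch^\be$. The difference $F(x_1+h)-F(x_1)$ equals $F(h)$ at $x_1=0$, and it equals $0$ at $x_1=-h$. This gives (2).
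\end{proof}

\subsection{The topological group $\cD^{n,\be+}$}

Let $\be\in[0,1)$ and fix a sequence $1>\al_1>\al_2>\cdots$ with limit $\be$. The spaces
\[
C^{n,\be+}_0:=\bigcup_kC^{n,\al_k}_0,\qquad \mathcal L:=\bigcup_kL^1(I,C^{n,\al_k}_0)
\]
carry their locally convex inductive limit topologies.

\begin{theorem}\label{thm:plus}
Let $n\ge1$ and $\be\in[0,1)$. Then $\cD^{n,\be+}$ is a topological group, and the flow map $\mathcal L\to C(I,C^{n,\be+}_0)$, $u\mapsto\ph_u$, is continuous. It takes every smooth curve, locally, to a H\"older continuous curve in some $C(I,C_0^{n,\al_k})$.
\end{theorem}

In the terminology of \cite{NR}, it follows that $\cD^{n,\be+}$ is a half-Lie group, and that its flow map is $C^{0,\om}$ for every slowly vanishing $\om$. The proof uses a projective description of the inductive limit, in the spirit of \cite{BMS}. Let $\Omega$ be the set of concave moduli
\[
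\om(t)=\sum_{k\ge1}c_kt^{\al_k},\qquad c_k>0,\quad\sum_{k\ge1}c_k=1.
\]

\begin{lemma}\label{lem:proj}
We have $C^{n,\be+}_0\subseteq c^{n,\om}_0$ for all $\om\in\Omega$, and the norms $\|\cdot\|_{n,\om}$, $\om\in\Omega$, define the topology of $C^{n,\be+}_0$.
\end{lemma}

\begin{proof}
Since $t^{\al_k}=o(\om(t))$ for each $k$, the inclusions hold and are continuous. Conversely, let $U$ be a closed absolutely convex neighborhood of $0$ in $C^{n,\be+}_0$. For each $k$ it contains the closed ball of some radius $\ep_k>0$ in $C^{n,\al_k}_0$.

Let $\om\in\Omega$, and let $f\in C^{n,\be+}_0$ satisfy $\|f\|_{n,\om}\le\de$. Let $f_j$ be the mollification of $f$ at scale $2^{-j}$, and put $g_j:=f_{j+1}-f_j$. With a constant $A=A(n,d)$ we have
\[
\|f_0\|_{n+1}\le A\de,\qquad\|g_j\|_n+2^{-j}\|g_j\|_{n+1}\le A\de\,\om(2^{-j}).
\]
Fix $J$ and decompose
\[
f_J=\sum_{k\ge1}h_k,\qquad h_k:=c_kf_0+\sum_{j<J}\frac{c_k2^{-j\al_k}}{\om(2^{-j})}\,g_j.
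\]
The series converges in a finite-dimensional space. The $j$th summand of $h_k$ has $C^n$-norm at most $A\de c_k2^{-j\al_k}$ and $C^{n+1}$-norm at most $A\de c_k2^{j(1-\al_k)}$. Splitting the sum where $2^{-j}\approx|x-y|$, we obtain $\|h_k\|_{n,\al_k}\le A_k\de c_k$, where $A_k$ depends only on $n$, $d$, and $\al_k$.

Now choose $\de$ and $\om$ so that $\de c_k=2^{-k}\min\{1,\ep_k/A_k\}$. Then $h_k\in2^{-k}U$, and so $f_J\in U$. For large $k$ we have $f_J\to f$ in $C^{n,\al_k}_0$ as $J\to\infty$. Hence $f\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
By Lemma \ref{lem:proj}, the group $\cD^{n,\be+}$ has the initial topology with respect to its inclusions into the groups $\cD_{c^{n,\om}_0}$, $\om\in\Omega$. These are topological groups by Corollary \ref{cor:examples}, so $\cD^{n,\be+}$ is one too. By the same corollary, each composite
\[
\mathcal L\hookrightarrow L^1(I,c^{n,\om}_0)\to C(I,c^{n,\om}_0)
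\]
is continuous. By Lemma \ref{lem:proj}, the flow map is continuous.

For the last assertion we argue as in \cite[Lemma 3.8]{NR}. Write $|\cdot|_k$ for the norm of $L^1(I,C^{n,\al_k}_0)$. For $k<l<m$, interpolation of H\"older norms and H\"older's inequality in $t$ give $|u|_l\le C|u|_k^{1-\mu}|u|_m^\mu$ for some $\mu\in(0,1)$. So on the balls of each step, all later steps induce the same topology. This is Retakh's condition (M). By \cite[Satz 1]{Neus}, it implies that every compact subset of $\mathcal L$ is compact in some step. Applying this to the values and the difference quotients of a smooth curve, we see that the curve is locally Lipschitz in some step. Theorem \ref{thm:holder}(1) completes the proof.
\end{proof}

\section{Bochner integrable vector fields do not suffice}\label{sec:bochner}

\begin{theorem}\label{thm:bochner}
Let $d,n\ge1$ and $\be\in(0,1]$. There is a closed linear subspace $\mathcal N\subsetneq C^{n,\be}_0$ such that $\ph_u(1)\in\mathcal N$ for all $u\in L^1(I,C^{n,\be}_0)$. In particular, the flows of these fields form a nowhere dense subgroup of the Trouv\'e group $(\cD^{n,\be})_0$.
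\end{theorem}

The model is the classical identity $\Ph'=(u\o\Ph)/u$ for an autonomous flow on the line. It shows that $\Ph$ is smoother than $u$ wherever $u\ne0$. In general the gain occurs only at most points and in most directions, and we detect it by testing against plane waves. The theorem follows from Lemmas \ref{lem:inN} and \ref{lem:notN}.

\subsection{The subspace $\mathcal N$}

A \emph{probe} at $(x_0,\theta)\in\R^d\times S^{d-1}$ is a sequence $(x_k,\theta_k,r_k,\la_k)$ in $\R^d\times S^{d-1}\times(0,\infty)^2$ with
\[
x_k\to x_0,\qquad\theta_k\to\theta,\qquad r_k\to0,\qquad\la_kr_k\to\infty.
\]
For a tensor-valued $\be$-H\"older function $F$ we put
\begin{align*}
\Delta_kF(x)&:=\la_k^\be\big(F(x+\theta_k/\la_k)-F(x)\big),\\
T_kF(z)&:=e^{-i\la_k\theta_k\cdot x}\,\Delta_kF(x),\qquad\text{where }x=x_k+r_kz.
\end{align*}
Both are bounded by the H\"older constant of $F$. Let $B$ be the unit ball of $\R^d$. We call $f\in C^{n,\be}_0$ \emph{regular} at $(x_0,\theta)$ if $T_kd^nf\to0$ weakly in $L^1(B)$ for every probe at $(x_0,\theta)$.

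Let $\mathcal N$ consist of those $f$ with the following property: for each $x_0$ outside a meager set, $f$ is regular at $(x_0,\theta)$ for almost every $\theta$. (The sphere $S^0$ carries the counting measure.) Since $|T_kd^nf|\le\|f\|_{n,\be}$, this is a closed linear subspace.

\begin{lemma}\label{lem:inN}
If $u\in L^1(I,C^{n,\be}_0)$, then $\ph_u(1)\in\mathcal N$.
\end{lemma}

\begin{proof}
Write $\Ph=\Ph_u$, and extend $u$ by $0$ outside $I$. Let
\[
Z_x:=\{t\in I:u(t,\Ph(t,x))=0\}.
\]
Continuity in $x$ and dominated convergence give $|Z_x\setminus Z_{x_0}|\to0$ as $x\to x_0$. So $x\mapsto|Z_x|$ is upper semicontinuous, and hence continuous outside a meager set. Fix a point of continuity $x_0$. Then also
\begin{equation}\label{eq:Z}
|Z_{x_0}\setminus Z_x|\to0\quad\text{as }x\to x_0.
\end{equation}
Put $A(t):=d\Ph(t,x_0)$ and $V(t):=A(t)^{-1}u(t,\Ph(t,x_0))$. By Fubini's theorem, almost every $\theta$ satisfies $\theta\cdot V(t)\ne0$ for almost all $t\in I\setminus Z_{x_0}$. Fix such a $\theta$ and a probe at $(x_0,\theta)$. Let
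\[
F(t):=d^nu(t)\o\Ph(t),\qquad S_k(t,z):=T_k(F(t))(z).
\]
Then $|S_k(t,z)|\le C\|u(t)\|_{n,\be}$.

\begin{claim}\label{cl:S}
$S_k\to0$ weakly in $L^1(I\times B)$.
\end{claim}

By the Dunford--Pettis theorem, it is enough to show that every weak limit $S$ of a subsequence vanishes.

We start with $t\in Z_{x_0}$. The derivative of a $C^1$-function vanishes almost everywhere on its zero set. Hence $d^nu(t)=0$ almost everywhere on $\{u(t)=0\}$. So, up to a null set, $S_k(t,z)=0$ whenever $t\in Z_x\cap Z_{x+\theta_k/\la_k}$, where $x=x_k+r_kz$. By \eqref{eq:Z}, $S=0$ on $Z_{x_0}\times B$.

For the remaining times we compare a shift in time with a shift in space. Fix $c\in\mathbb Q$ and put $h_k:=c/\la_k$. At every Lebesgue point $t$ of $u$,
\[
\Ph(t+h,x)=\Ph(t,x+hV(t))+o(h)\quad\text{as }(h,x)\to(0,x_0).
\]
Since $d^nu(t)$ is $\be$-H\"older, it follows that, for $x=x_k+r_kz$,
\[
\Delta_k\big(d^nu(t)\o\Ph(t+h_k)\big)(x)-\Delta_k(F(t))(x+h_kV(t))\to0.
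\]
The first term differs from $\Delta_k(F(t+h_k))(x)$ by at most $C\|u(t+h_k)-u(t)\|_{n,\be}$. This tends to $0$ in $L^1(I)$, because $u$ is Bochner integrable. Multiplying by $e^{-i\la_k\theta_k\cdot x}$ and using dominated convergence, we get
\[
S_k(t+h_k,z)-e^{ic\,\theta_k\cdot V(t)}\,S_k\Big(t,z+\frac{h_k}{r_k}V(t)\Big)\to0\quad\text{in }L^1(I\times B).
\]
Both shifts tend to $0$, so they do not affect weak limits, as one sees by moving them onto a continuous test function. Hence $S=e^{ic\,\theta\cdot V}S$ almost everywhere, for all rational $c$. So $S=0$ where $\theta\cdot V\ne0$, and the claim is proved.

Now apply $T_k$ to the equation $\partial_td^n\Ph(t)=d^n(u(t)\o\Ph(t))$, expanded by \eqref{eq:faa}. Up to an error tending to $0$ uniformly on $B$, the operator $T_k$ acts on a product by the Leibniz rule, with the other factors evaluated at $x_0$. If a factor $G$ is $C^1$, then $\Delta_kG(x_k+r_kz)$ converges uniformly on $B$ to a constant. As $\la_kr_k\to\infty$, it follows that $T_kG\to0$ weakly. The only factors that need not be $C^1$ are $d^n\Ph(t)$ and $F(t)$. Therefore $Y_k(t):=T_kd^n\ph_u(t)$ satisfies $Y_k(0)=0$ and
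\[
\partial_tY_k=du(t,\Ph(t,x_0))\,Y_k+S_k\cdot(A(t),\dots,A(t))+R_k.
\]
Here $|R_k(t,z)|\le C\|u(t)\|_{n,\be}$, and $R_k(t)\to0$ weakly for each $t$. Variation of constants gives
\[
Y_k(1)=\int_0^1A(1)A(t)^{-1}\big(S_k(t)\cdot(A(t),\dots,A(t))+R_k(t)\big)\,dt.
\]
By Claim \ref{cl:S}, this tends to $0$ weakly in $L^1(B)$.
\end{proof}

\subsection{A mapping outside $\mathcal N$}

\begin{lemma}\label{lem:notN}
Some element of $C^{n,\be}_0$ is regular at no point of $B\times S^{d-1}$.
\end{lemma}

\begin{proof}
Choose a sequence $(x_k,\theta_k)$ in $B\times S^{d-1}$ of which every point of this set is a cluster point. Put
\[
w_k(x):=\la_k^{-n-\be}\cos(\la_k\theta_k\cdot x),
\]
where $r_k\to0$ and $\la_k$ with $\la_kr_k\to\infty$ are specified below. Along any subsequence with $\theta_k\to\theta$, the functions $T_kd^nw_k$ converge weakly to $\frac12i^n(e^i-1)\theta^{\otimes n}\ne0$. So it suffices to find a compactly supported scalar function $w$ of class $C^{n,\be}$ with
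\begin{equation}\label{eq:w}
T_kd^n(w-w_k)\to0\quad\text{in }L^1(B).
\end{equation}
Then $we_1$ is the required element.

Suppose $\be<1$. Take $r_k=1/k$, $\la_k=2^{k^2}$, and $w=\chi\sum_jw_j$, where the test function $\chi$ equals $1$ on $3B$. We have
\[
|h|^{-\be}\,|d^nw_j(x+h)-d^nw_j(x)|\le2\min\{(\la_j|h|)^{-\be},(\la_j|h|)^{1-\be}\}.
\]
Summing over all $j$ shows that $w$ is $C^{n,\be}$. Summing over $j\ne k$ with $|h|=1/\la_k$ gives \eqref{eq:w}.

Suppose $\be=1$. We construct test functions $v_k$ with $\|d^{n+1}v_k\|_0<2$, starting from $v_0=0$ and $r_0=1$. Fix a smooth $\eta_0:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $P$ be the Taylor polynomial of degree $n$ of $v_{k-1}$ at $x_k$. For small $\ep_k\le2^{-k}r_{k-1}$ put
\[
\tilde v:=P+\eta\cdot(v_{k-1}-P),\qquad\eta(x):=\eta_0\big(\log|x-x_k|\,/\,|\log\ep_k|\big).
\]
We have $|d^j\eta(x)|\le C|\log\ep_k|^{-1}|x-x_k|^{-j}$ for $1\le j\le n+1$. By the Leibniz rule, $\|d^{n+1}\tilde v\|_0<2$ if $\ep_k$ is small enough. With $r_k:=\ep_k^2/3$, we have $\tilde v=P$ on $x_k+3r_kB$. Let $\zeta$ be a cutoff with values in $[0,1]$, supported in that ball and equal to $1$ on $x_k+2r_kB$. For sufficiently large $\la_k\ge k/r_k$, the function $v_k:=\tilde v+\zeta w_k$ satisfies $\|d^{n+1}v_k\|_0<2$.

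The difference $v_k-v_{k-1}$ is supported in a ball of radius $\ep_k$, so its $C^n$-norm is $O(\ep_k)$. Thus $v_k$ converges in $C^n$ to a compactly supported $w$ of class $C^{n,1}$. We have $T_kd^nv_k=T_kd^nw_k$ on $B$. Moreover, $d^nw=d^nv_k$ outside a set of measure at most $C\sum_{j>k}\ep_j^d=o(r_k^d)$. This gives \eqref{eq:w}.
\end{proof}

Table \ref{table} lists the outcome for the H\"older classes.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lccc@{}}
& topological group & continuous flow map & Bochner fields suffice\\ \midrule
$C^{n,\be}_0$, $0<\be\le1$ & no & no & no\\ \midrule
$c^{n,\be}_0$, $0<\be<1$ & yes & yes & yes\\ \midrule
$C^{n,\be+}_0$, $0\le\be<1$ & yes & yes & yes
\end{tabular}
\caption{\label{table}\small All entries hold for $n\ge1$. The first is from \cite{NR}. For the last, note that a pointwise $C^{n,\al_k}_0$-field is Bochner integrable in the separable space $c^{n,\al_{k+1}}_0$.}
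\end{table}

\appendix

\section{Proof of Proposition \ref{prop:counter}}\label{app}

\subsection{An ODE closed Hilbert space with a thin Trouv\'e group}

We let $w''$ be a sum of pieces of $L^2$-norm one on widely separated scales. The motion caused by each piece averages out the next one, unless the $H^2$-part of the vector field cancels that motion. Such cancellation uses up a definite amount of $H^2$-norm at each scale.

Put $\ell_0=1$ and $G_0=[0,1]$. For $j\ge1$ let
\[
h_j:=2^{-j}\ell_{j-1},\qquad\tau_j:=h_j^4,\qquad\ell_j:=h_j^8.
\]
Cut each component of $G_{j-1}$ into $2^j$ intervals of length $h_j$, and let $X_j$ be the set of their midpoints. Let $G_j\subseteq G_{j-1}$ be the union of the closed intervals of length $\ell_j$ centered at the points of $X_j$. Then $\#X_j=|G_{j-1}|/h_j$ and $\ell_j\le|G_j|\le h_j^7$. The functions $\rho_j:=|G_j|^{-1/2}1_{G_j}$ satisfy
\begin{equation}\label{eq:rho}
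\|\rho_j\|_{L^2}=1,\qquad\|\rho_i\|_{L^\infty}\|\rho_j\|_{L^1}\le h_j^2\le4^{-j}\quad(i<j).
\end{equation}
Let $w$ be a second primitive of $\sum_{j\ge0}\rho_j\in L^1$, multiplied by a cutoff equal to $1$ near $[0,1]$. Then $w\in C^1_c$, and $w''-\sum_j\rho_j$ is a test function vanishing on $[0,1]$. Since $\rho_j\ge0$, we have $w\notin H^2$.

For $d=1$ the set $\cD_{H^2}$ is convex. By Corollary \ref{cor:examples}, it is a group and equals $\cG_{H^2}\subseteq\cG_E$. For the converse, let $u(t)=v(t)+a(t)w$ belong to $L^1(I,E)$. We must show that $\ph_u(1)\in H^2$. After reparametrizing time and splitting the flow into finitely many factors, we may assume $\|v(t)\|_{H^2}\le1$ and $|a(t)|\le1$.

Write $\Ph_t:=\Ph_u(t)$. These mappings are uniformly bi-Lipschitz, and $\Ph_t$, $\Ph_t^{-1}$, $\Ph_t'$ are uniformly Lipschitz in $t$. The flow equation shows that $\ph_u(1)\in H^1$ and
\[
\frac{\Ph_1''}{\Ph_1'}=\int_0^1\big(u(t)''\o\Ph_t\big)\,\Ph_t'\,dt.
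\]
So it suffices to prove $\sum_jW_j\in L^2$, where
\[
W_j:=\int_0^1a(t)\,e_j(t)\,dt,\qquad e_j(t):=(\rho_j\o\Ph_t)\,\Ph_t'.
\]
By \eqref{eq:rho}, $|\langle W_i,W_j\rangle|\le C4^{-j}$ for $i<j$. It remains to show that
\begin{equation}\label{eq:goal}
\sum_j\|W_j\|_{L^2}^2<\infty.
\end{equation}
For $f\in H^2$ put $q_j(f):=\int_{G_{j-1}\setminus G_j}|f''|^2$.

\begin{claim}\label{cl:zeros}
Let $\|f\|_{H^2}\le1$ and $|b|\le1$. Let $\kappa$ be the proportion of the points of $X_j$ at which $|f+bw|\le h_j^3$. Then $b^2\kappa\le C(q_j(f)+2^{-j})$.
\end{claim}

Let $x<y<z$ be three consecutive such points in one component of $G_{j-1}$. The second divided difference of $f+bw$ at these points is $O(h_j)$. It equals $\frac12\int(f+bw)''\Lambda$, where $\Lambda$ is a hat function on $[x,z]$ with $\int\Lambda=1$ and $0\le\Lambda\le2/(z-x)$. We have $w''\ge|G_{j-1}|^{-1/2}$ on $[x,z]$, and $\int_{G_j}|f''|\Lambda\le|G_j|^{1/2}/h_j\le h_j$. So the Cauchy--Schwarz inequality gives
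\[
|b|\,|G_{j-1}|^{-1/2}\le Ch_j+2h_j^{-1/2}\|f''\|_{L^2([x,z]\setminus G_j)}.
\]
Squaring and multiplying by $h_j$, we get
\[
\frac{b^2}{\#X_j}\le Ch_j^3+8\int_{[x,z]\setminus G_j}|f''|^2.
\]
The number of such triples lies between $(\kappa-2^{1-j})\#X_j$ and $1/h_j$. Almost every point lies in at most two of the intervals $[x,z]$. Summation proves the claim.

Let $a_j$ be obtained by averaging $a$ over the dyadic intervals of length $\tau_j$. The differences $b_j:=a_{j+1}-a_j$ are orthogonal in $L^2(I)$, and the sets $G_{j-1}\setminus G_j$ are disjoint. Hence the functions
\[
g_j(t):=q_j(v(t))+b_j(t)^2
\]
satisfy $\sum_j\int_0^1g_j\le2$. Thus \eqref{eq:goal} follows from the next claim.

\begin{claim}
For large $j$ we have $\|W_j\|_{L^2}^2\le C\big(2^{-j}+\int_0^1g_j\big)$.
\end{claim}

Split $a=(a-a_{j+1})+b_j+a_j$. The term with $b_j$ has norm at most $C\|b_j\|_{L^2}$. Since $G_j$ has $|G_j|/\ell_j$ components, $\|e_j(t)-e_j(s)\|_{L^2}^2\le C|t-s|/\ell_j$. As $a-a_{j+1}$ has mean zero on the dyadic intervals of length $\tau_{j+1}$, the first term has squared norm at most $C\tau_{j+1}/\ell_j\le C2^{-j}$.

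For the third term, let $J$ run through the dyadic intervals of length $\tau_j$, and let $a_J$ be the value of $a_j$ on $J$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:TT}
\Big\|\int_0^1a_je_j\,dt\Big\|_{L^2}^2\le\frac1{\tau_j}\sum_J\iint_{J\times J}a_J^2\,\langle e_j(s),e_j(t)\rangle\,ds\,dt.
\end{equation}
The pairs with $|t-s|<2^{-j}\tau_j$ contribute at most $C2^{-j}$. Let $s<t$ be any other pair in $J$, and let a bar denote the mean over $[s,t]$. The mapping $\Psi:=\Ph_t\o\Ph_s^{-1}$ satisfies
\[
\Psi(x)=x+(t-s)\bar u(x)+O((t-s)^2),\qquad0\le\langle e_j(s),e_j(t)\rangle\le C\,\frac{|G_j\cap\Psi^{-1}G_j|}{|G_j|}.
\]
It moves points by $O(\tau_j)$, which for large $j$ is less than the gaps of $G_j$. So if the component of $G_j$ centered at $x\in X_j$ meets $\Psi^{-1}G_j$, then one of its points is moved by at most $\ell_j$. In that case, for large $j$,
\[
|\bar u(x)|\le\frac{\ell_j}{t-s}+C\tau_j\le C2^jh_j^4\le h_j^3.
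\]
Claim \ref{cl:zeros} therefore gives $\bar a^2\langle e_j(s),e_j(t)\rangle\le C(q_j(\bar v)+2^{-j})$. Furthermore,
\[
|\bar a-a_J-\bar b_j|\le\frac{4\tau_{j+1}}{t-s}\le C2^{-j}.
\]
With Jensen's inequality we conclude that
\[
a_J^2\,\langle e_j(s),e_j(t)\rangle\le C(\bar g_j+2^{-j}).
\]
Finally, $\iint_{s<t}\bar g_j\,ds\,dt\le\tau_j\int_Jg_j$, where $s,t$ range over $J$, because $\int_0^y\int_y^1(t-s)^{-1}\,dt\,ds\le\log2$ for $0<y<1$. Inserting this in \eqref{eq:TT} proves the claim, and with it part (1). \qed

\subsection{A group whose model space is not ODE closed}

Let $\mathcal A$ be the set of functions in $L^\infty(\R)$ whose essential oscillation vanishes at all points outside a meager set. It is a closed subalgebra, it contains the bounded continuous functions, and it is invariant under bi-Lipschitz changes of variable. Let
\[
E:=\{f\in C^{1,1}_0:f''\in\mathcal A\}.
\]
The formulas
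\[
(f\o\Ph)''=(f''\o\Ph)(\Ph')^2+(f'\o\Ph)\Ph'',\qquad(\Ph^{-1})''=-\big(\Ph''/(\Ph')^3\big)\o\Ph^{-1}
\]
show that $\cD_E$ is a group and that \eqref{eq:B} holds.

Choose a Borel set $A\subseteq[0,1]$ such that both $A$ and its complement meet every subinterval of $[0,1]$ in positive measure. Choose a closed, nowhere dense, $1$-periodic set $K\subseteq\R$ with $|K\cap[0,1]|=1/2$. Define
\[
p_t(x):=|A\cap(K+t)\cap(-\infty,x]|,\qquad\ga_t(x):=\int_0^x\exp\Big(\int_0^tp_s(y)\,ds\Big)dy.
\]
The $\ga_t$ are uniformly bi-Lipschitz diffeomorphisms of $\R$, and they form the flow of $X_t:=(\partial_t\ga_t)\o\ga_t^{-1}$. The derivative $X_t'=p_t\o\ga_t^{-1}$ is uniformly Lipschitz, and it is locally constant on a dense open set.

Let $\chi$ be a test function equal to $1$ on $[0,3]$, and put $u(t):=\chi X_t$. Then $u\in\fX_E$. Since $\ga_t([0,1])\subseteq[0,3]$, we have $\Ph_u(1)=\ga_1$ on $[0,1]$. By Fubini's theorem, $\ga_1''/\ga_1'=\frac12\,1_A$. This function has positive essential oscillation at every point of $(0,1)$. Hence $\ph_u(1)\notin E$, which proves part (2). \qed

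\end{document}
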